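\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of Contractivity for\\ Hamiltonian Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bou-Rabee, Eberle and Zimmer showed that Hamiltonian Monte Carlo contracts an explicit Kantorovich distance at an explicit rate, for potentials that need not be convex. We give a short, self-contained proof of their theorem with the same coupling, the same metric and the same rate. One argument covers the exact, the unadjusted and the Metropolis adjusted algorithm. Their restriction on the step size disappears in the unadjusted case and is relaxed in the adjusted case.
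\end{abstract}

\noindent{\small\emph{MSC:} Primary 60J05; secondary 65P10, 65C05.\\
\emph{Keywords:} Hamiltonian Monte Carlo, coupling, Wasserstein contraction, velocity Verlet.}

\section{Introduction}

Hamiltonian Monte Carlo (HMC) is a Markov chain method for sampling from a probability measure $\mu(dx)\propto e^{-U(x)}dx$ on $\R^d$ \cite{DKPR,BS}. Each transition gives the current point a fresh Gaussian velocity and lets it move in the potential $U$ for a time $T$. In \emph{exact} HMC the equations of motion are solved exactly. In \emph{unadjusted} HMC they are solved by the velocity Verlet scheme with step size $h$, and \emph{adjusted} HMC adds a Metropolis test.

Suppose that $\nabla U$ is $L$-Lipschitz, and that $U$ is $K$-strongly convex at distances larger than $\cR$. Bou-Rabee, Eberle and Zimmer \cite{BEZ} constructed a coupling $(X',Y')$ of the transitions from $x$ and $y$, and a concave function $f$, such that
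\[
E[f(|X'-Y'|)]\ \le\ (1-c)\,f(|x-y|)
\]
under an explicit upper bound on $T$. The rate $c$ depends only on $KT^2$ and $\cR/T$. This is Theorem~2.3 of \cite{BEZ} for exact HMC, and Theorem~2.4 for the two numerical versions on a ball. We prove both results below, using only calculus and elementary probability. Three observations make the proof short.

\begin{enumerate}
\item \emph{At large distances, the separation can be frozen.} The exact flow and the Verlet scheme solve the same integral equation, with different measures on the time axis. If the separation of two trajectories is held at its initial value inside the force, the equation becomes a single gradient step, which contracts. This replaces the system of differential equations, the six discretization remainders and the two arguments by contradiction in \cite[Lemma~3.4]{BEZ}.

\item \emph{At small distances, two tangent lines of $f$ suffice.} The relative velocity is a fixed drift plus a nonnegative random variable $V$. The mean of $V$ comes for free, because both velocities are centred. After bounding $f$ by one tangent on $\{V=0\}$ and by another on $\{V>0\}$, we need only $E[V]$ and $P[V>0]$. This replaces the four-term decomposition and the truncated Gaussian moments in \cite{BEZ}.

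\item \emph{The energy error is the integral of one explicit function along the Verlet path.} Its Lipschitz constant can be read off from this formula. This replaces the longest computation in \cite{BEZ}, the term-by-term expansion of the energy and of its derivative in their Lemma~3.6. The Metropolis test is then handled by one inequality, valid at all distances.
\end{enumerate}

The coupling, the metric and the division into large and small distances are taken from \cite{BEZ}, which builds on \cite{Eb16,EGZ}. Lemma~\ref{lem:flow} and the bound on $P[V>0]$ are versions of estimates in that paper, and we prove them again. Contraction under synchronous coupling for strongly convex $U$ was shown by Mangoubi and Smith \cite{MS} and sharpened by Chen and Vempala \cite{CV}. Eberle and Majka \cite{EM} used, for Euler schemes, the fact that the combination of maximal and reflection coupling preserves the mean distance. They also treated a Metropolis test as a perturbation of a contractive chain. The summed form of the Verlet recursion is standard, see e.g.\ \cite{CDWY}. The one-step identity behind the third observation is familiar from the analysis of the Metropolis adjusted Langevin algorithm, cf.\ \cite{Eb14}.

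Later work has mainly extended the scope of \cite{BEZ}. Bou-Rabee and Schuh \cite{BSc} prove global contractivity of unadjusted HMC for mean-field models with bounded second derivatives, with other constants and for sufficiently small $h$. Chak and Monmarch\'e \cite{CM} allow partial velocity refreshment and stochastic gradients. Under a slightly stronger convexity condition and with another distance, they obtain better rates for small $T$. Both papers concern unadjusted chains. For the contraction theorem in the adjusted case we know of no proof other than the original one. The Foster--Lyapunov variants and the exit time estimates in \cite{BEZ} are separate additions to that theorem, and we do not revisit them.

\section{Main results}

\subsection{Hamiltonian Monte Carlo}

Let $H(x,v)=U(x)+|v|^2/2$. Fix $T>0$, and let either $h=0$, or $h>0$ with $T/h\in\mathbb N$. We write $(q_t,p_t)=(q_t(x,v),p_t(x,v))$ for the trajectory starting at $(x,v)$. For $h=0$ it solves $\dot q_t=p_t$, $\dot p_t=-\nabla U(q_t)$. For $h>0$ it is defined at the times $t=0,h,2h,\dots$ by
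\begin{equation}\label{verlet}
q_{t+h}=q_t+h\Big(p_t-\frac h2\nabla U(q_t)\Big),\qquad
p_{t+h}=p_t-\frac h2\big(\nabla U(q_t)+\nabla U(q_{t+h})\big),
\end{equation}
and by linear interpolation in between. The energy error is
\[
\cE(x,v)\ =\ H(q_T(x,v),p_T(x,v))-H(x,v).
\]
Let $\xi\sim N(0,I_d)$ and $\cU\sim\mathrm{Unif}(0,1)$ be independent. The chain moves from $x$ to
\[
X'\ =\ q_T(x,\xi)\,I_A+x\,I_{A^c}.
\]
Here $A$ is the sure event for exact HMC ($h=0$) and for unadjusted HMC ($h>0$), while $A=\{\cU\le e^{-\cE(x,\xi)}\}$ for adjusted HMC. We denote the transition kernel by $\pi$.

\subsection{Assumptions}

The hypotheses are those of \cite{BEZ}.

\begin{assumption}\label{ass}
The potential $U\in C^4(\R^d)$ has the following properties.
\begin{itemize}
\item[(A1)] The origin is a local minimum, and $U(0)=0$.
\item[(A2)] The constants $L=\sup\|\nabla^2U\|$, $M=\sup\|\nabla^3U\|$ and $N=\sup\|\nabla^4U\|$ are finite.
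\item[(A3)] For some $K>0$ and $\cR\ge0$,
\[
(x-y)\cdot(\nabla U(x)-\nabla U(y))\ \ge\ K|x-y|^2\qquad\text{whenever }|x-y|\ge\cR .
\]
\end{itemize}
\end{assumption}

In particular $K\le L$. With the convention $1/0=\infty$, the condition on the duration is
\begin{equation}\label{condT}
LT^2\ \le\ \min\Big(\frac KL,\ \frac14,\ \frac1{256\,L\cR^2}\Big).
\end{equation}
Put $\gamma=\min\big(1/T,\,1/(4\cR)\big)$. The last two bounds in \eqref{condT} say precisely that
\begin{equation}\label{condgamma}
LT^2\ \le\ \gamma T/4 .
\end{equation}

\subsection{Coupling}

Two copies that start at the same point move together. For $x\ne y$ set
\[
r=|x-y|,\qquad e=\frac{x-y}{r},\qquad \zeta=e\cdot\xi,\qquad
\ell=\begin{cases}\gamma r&\text{if }r<2\cR,\\ 0&\text{if }r\ge2\cR.\end{cases}
\]
Then $\ell\le1/2$ and $T\ell\le r$. Let $\varphi$ be the standard normal density on $\R$, and let $\tilde\cU\sim\mathrm{Unif}(0,1)$ be independent of $(\xi,\cU)$. The second copy receives the velocity
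\begin{equation}\label{eta}
\eta\ =\ \begin{cases}\xi+\ell e&\text{if }\tilde\cU\le\varphi(\zeta+\ell)/\varphi(\zeta)\quad\text{(shift)},\\
\xi-2\zeta e&\text{otherwise}\quad\text{(reflection)},\end{cases}
\end{equation}
and moves to $Y'=q_T(y,\eta)\,I_{\hat A}+y\,I_{\hat A^c}$. Here $\hat A=\{\cU\le e^{-\cE(y,\eta)}\}$ for adjusted HMC, and $\hat A$ is the sure event otherwise. For $r\ge2\cR$ we have $\eta=\xi$, so \eqref{eta} describes both couplings of \cite[Section~2.3]{BEZ}. Lemma~\ref{lem:V} shows that $Y'$ has law $\pi(y,\cdot)$.

\subsection{Contractivity}

The metric is $\rho(x,y)=f(|x-y|)$, where $f$ is the increasing concave function
\[
f(r)\ =\ \int_0^re^{-\min(s,R_1)/T}\,ds,\qquad R_1=\frac52(\cR+T).
\]
The rate is
\begin{equation}\label{rate}
c\ =\ \frac1{10}\min\Big(1,\ \frac12KT^2\Big(1+\frac\cR T\Big)e^{-\cR/(2T)}\Big)\,e^{-2\cR/T}.
\end{equation}

\begin{theorem}[Contractivity for exact and unadjusted HMC]\label{thm:exact}
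Let Assumption~\ref{ass} and \eqref{condT} hold. For exact HMC, and for unadjusted HMC with any step size $h$ such that $T/h\in\mathbb N$,
\begin{equation}\label{main}
E[f(|X'-Y'|)]\ \le\ (1-c)\,f(|x-y|)
\end{equation}
for all $x,y\in\R^d$.
\end{theorem}

\begin{theorem}[Contractivity for adjusted HMC]\label{thm:adj}
Let Assumption~\ref{ass} and \eqref{condT} hold. There is a constant $C_\star\in(0,\infty)$, depending only on $K,L,M,N$, with the following property. If $R_2>0$, $T/h\in\mathbb N$ and
\[
h^{-1}\ \ge\ C_\star\,(R_2^2+d),
\]
then adjusted HMC satisfies \eqref{main} whenever $|x|,|y|\le R_2$.
\end{theorem}

\begin{remark}[Comparison with the original statements]
These two theorems contain Theorems~2.3 and 2.4 of \cite{BEZ}. For numerical HMC, that paper assumes \eqref{condT} with $T+h_1$ in place of $T$, where $h_1\ge h$. It works on the ball of radius $R_2$, and requires $h^{-1}$ of order $R_2$ in the unadjusted case and of order $(1+T^{-1/2}+\cR^{1/2})(R_2^2+d)$ in the adjusted case. Our proof of Theorem~\ref{thm:exact} uses only (A3) and the Lipschitz bound on $\nabla U$.
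\end{remark}

\subsection{Quantitative bounds for distance to the invariant measure}

Let $\cW_\rho$ and $\cW^1$ be the Kantorovich distances for $\rho$ and for the Euclidean metric.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:exact}, for all probability measures $\nu,\nu'$ and all $n\ge0$,
\[
\cW_\rho(\nu\pi^n,\nu'\pi^n)\le e^{-cn}\,\cW_\rho(\nu,\nu'),\qquad
\cW^1(\nu\pi^n,\nu'\pi^n)\le e^{\frac52(1+\cR/T)-cn}\,\cW^1(\nu,\nu').
\]
\end{corollary}

Exact HMC leaves $\mu$ invariant \cite{BS}, so the choice $\nu'=\mu$ bounds the distance to equilibrium.

\section{A priori estimates}\label{sec:apriori}

From now on, Assumption~\ref{ass} and \eqref{condT} are in force. The letter $C$ denotes finite constants that depend only on $L,M,N$ and may change from line to line. Note that $T\le1/(2\sqrt L)$. The lemmas of this section are proved in Section~\ref{sec:proofs}.

\subsection{Bounds for the Hamiltonian flow and for velocity Verlet}

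Let $m$ be Lebesgue measure on $[0,\infty)$ if $h=0$, and let $m=\frac h2\delta_0+h\sum_{k\ge1}\delta_{kh}$ if $h>0$. In the second case, \eqref{verlet} shows that $\dot q$ starts at $v-\frac h2\nabla U(x)$ and jumps by $-h\nabla U(q_{kh})$ at time $kh$, $k\ge1$. Hence in both cases
\begin{equation}\label{volterra}
\dot q_t=v-\int_{[0,t]}\nabla U(q_s)\,m(ds),\qquad
q_t=x+tv-\int_{[0,t]}(t-s)\,\nabla U(q_s)\,m(ds),
\end{equation}
where $\dot q$ is the right derivative. All that we need to know about $m$ is that $m([0,T))\le T$, and that for $t\in\supp m$,
\begin{equation}\label{moments}
\int_{[0,t]}(t-s)\,m(ds)=\frac{t^2}2,\qquad
\int_{[0,t]}(t-s)\,s^2\,m(ds)=\frac{t^2(t^2-h^2)}{12}.
\end{equation}
For $h>0$ these are the identities $\frac n2+\sum_{k=1}^n(n-k)=\frac{n^2}2$ and $\sum_{k=1}^n(n-k)k^2=\frac{n^2(n^2-1)}{12}$.

\begin{lemma}\label{lem:flow}
For $x,y,v,v'\in\R^d$ let $z=x-y$, $w=v-v'$, $z_t=q_t(x,v)-q_t(y,v')$ and $z^*=\max_{t\le T}|z_t|$. Then
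\begin{align}
|z_t-z-tw|\ &\le\ \tfrac12Lt^2z^*&&\text{for }t\in[0,T]\cap\supp m,\label{f1}\\
z^*\ &\le\ \tfrac87\max(|z|,|z+Tw|),\label{f2}\\
|z_t|+|\dot z_t|\ &\le\ C\,(|z|+|w|)&&\text{for }t\in[0,T).\label{f3}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:far}
If $|x-y|\ge\cR$, then for every $v\in\R^d$,
\[
|q_T(x,v)-q_T(y,v)|\ \le\ \big(1-\tfrac3{10}KT^2\big)\,|x-y| .
\]
\end{lemma}

\begin{remark}
Theorem~2.1 of \cite{BEZ} displays the factor $1-\frac12KT^2$, which their Lemma~3.4 gives for the squared distance. For the distance itself that factor is too small, since $U=K|x|^2/2$ gives $\cos(\sqrt KT)$. Their main theorem uses only the factor $1-\frac14KT^2$.
\end{remark}

\begin{lemma}\label{lem:energy}
Let $B\ge1$ and $|x|,|y|,|v|,|v'|\le B$. Then
\[
|\cE(x,v)-\cE(y,v')|\ \le\ CTh^2B^3\,(|x-y|+|v-v'|),\qquad |\cE(x,v)|\ \le\ CTh^2B^4 .
\]
\end{lemma}

\subsection{Bounds for the coupling and for acceptance-rejection probabilities}

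\begin{lemma}\label{lem:V}
The velocity $\eta$ in \eqref{eta} has law $N(0,I_d)$. Moreover, $\xi-\eta=(V-\ell)e$ for a random variable $V\ge0$ such that
\[
E[V]=\ell,\qquad P[V>0]\le\tfrac25\ell,\qquad E[V\,|\,\xi]\le\tfrac12\ell\,(2\zeta+\ell)^2 .
\]
\end{lemma}

Let $J=\max(|q_T(x,\xi)-x|,\,|q_T(y,\eta)-y|)$ be the length of the longer proposed move.

\begin{lemma}\label{lem:AR}
For adjusted HMC and $|x|,|y|\le R_2$, with $\delta=h^2(R_2^2+d)^2$,
\[
P[(A\cap\hat A)^c]\ \le\ C\delta\,T,\qquad E[J;\,A\triangle\hat A]\ \le\ C\delta\,T^2(r+\ell).
\]
\end{lemma}

\section{Proofs of a priori bounds}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Subtract the equations \eqref{volterra} for the two trajectories. The forces differ by at most $Lz^*$, so \eqref{moments} gives \eqref{f1}, and also $|\dot z_t|\le|w|+LTz^*$ for $t<T$. The maximum $z^*$ is attained on $\supp m$, because for $h>0$ the path is linear between grid points. Hence \eqref{f1} and $LT^2\le1/4$ give $z^*\le\max(|z|,|z+Tw|)+z^*/8$. This proves \eqref{f2}, and \eqref{f3} follows.
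\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Use the notation of Lemma~\ref{lem:flow} with $v'=v$, and put $y_s=q_s(y,v)$. By \eqref{volterra},
\[
z_T\ =\ z-\int_{[0,T]}(T-s)\,\big(\nabla U(y_s+z_s)-\nabla U(y_s)\big)\,m(ds).
\]
Let $F$ be the same integral with $z_s$ replaced by $z$. By (A3), (A2) and \eqref{moments}, we have $z\cdot F\ge\frac12KT^2|z|^2$ and $|F|\le\frac12LT^2|z|$. Since $L^2T^2\le K$,
\[
|z-F|^2\ \le\ \big(1-KT^2+\tfrac14L^2T^4\big)|z|^2\ \le\ \big(1-\tfrac38KT^2\big)^2|z|^2 .
\]
By \eqref{f1} and \eqref{f2}, $|z_s-z|\le\frac47Ls^2|z|$ on $[0,T]\cap\supp m$. So by \eqref{moments} the replacement costs
\[
|z_T-(z-F)|\ \le\ \tfrac47L^2|z|\int_{[0,T]}(T-s)\,s^2\,m(ds)\ \le\ \tfrac1{21}KT^2|z| .
\]
The claim follows from $\frac38-\frac1{21}>\frac3{10}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
For $h=0$ the energy is conserved, so let $h>0$. On a grid interval $[t,t+h)$ the velocity $u=\dot q_s$ is constant. With $g_s=\nabla U(q_s)$, \eqref{verlet} gives $p_t=u+\frac h2g_t$ and $p_{t+h}=u-\frac h2g_{t+h}$. Therefore $H$ changes during this step by
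\[
\Big[\int_t^{t+h}u\cdot g_s\,ds-\frac h2\,u\cdot(g_t+g_{t+h})\Big]+\frac{h^2}8\big(|g_{t+h}|^2-|g_t|^2\big).
\]
The bracket is the error of the trapezoidal rule for $s\mapsto u\cdot g_s$. Integrating by parts twice, it equals $-\frac12\int_t^{t+h}(s-t)(t+h-s)\,\nabla^3U(q_s)[u,u,u]\,ds$. Writing the last term as the integral of its derivative and summing over the steps, we obtain
\begin{equation}\label{energy}
\cE(x,v)=h^2\int_0^TG_s(q_s,\dot q_s)\,ds,\qquad
G_s(q,u)=\tfrac14\nabla^2U(q)[\nabla U(q),u]-\omega_s\nabla^3U(q)[u,u,u],
\end{equation}
where the weight $\omega_s\in[0,\frac18]$ does not depend on the trajectory.

Since $\nabla U(0)=0$, the trajectory from $(0,0)$ is constant. Comparing with it in \eqref{f3}, we see that the paths $(q_s,\dot q_s)$ from $(x,v)$ and from $(y,v')$ stay in a ball of radius $CB$ about the origin. On this ball $G_s$ is $CB^3$-Lipschitz, by (A2) and $|\nabla U(q)|\le L|q|$. The first bound now follows from \eqref{energy} and \eqref{f3}. The second is the case $(y,v')=(0,0)$.
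\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
The components of $\xi$ and $\eta$ orthogonal to $e$ agree and are independent of $(\zeta,\tilde\cU)$. Adding the contributions of shift and reflection, $e\cdot\eta$ has the density
\[
\min(\varphi(t),\varphi(t-\ell))+(\varphi(t)-\varphi(t-\ell))^+\ =\ \varphi(t).
\]
Thus $\eta\sim N(0,I_d)$. We have $V=0$ after a shift and $V=2\zeta+\ell$ after a reflection. Given $\xi$, a reflection has probability $\big(1-e^{-\ell(2\zeta+\ell)/2}\big)^+\le\frac12\ell\,(2\zeta+\ell)^+$. This shows that $V\ge0$ and bounds $E[V\,|\,\xi]$. Next, $E[V]=\ell$ because $E[\xi-\eta]=0$. Finally,
\[
P[V>0]\ =\ \int_{-\ell/2}^\infty(\varphi(t)-\varphi(t+\ell))\,dt\ =\ \int_{-\ell/2}^{\ell/2}\varphi(t)\,dt\ \le\ \frac{\ell}{\sqrt{2\pi}}\ \le\ \frac25\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:AR}]
The variable $B=1+R_2+|\xi|$ bounds $|x|$, $|y|$, $|\xi|$ and $|\eta|$, and $E[B^8]\le C(R_2^2+d)^4$. Both tests use the same $\cU$, and $t\mapsto\min(1,e^{-t})$ is $1$-Lipschitz. So by Lemma~\ref{lem:energy},
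\begin{align*}
P[(A\cap\hat A)^c\,|\,\xi,\eta]\ &\le\ |\cE(x,\xi)|+|\cE(y,\eta)|\ \le\ CTh^2B^4,\\
P[A\triangle\hat A\,|\,\xi,\eta]\ &\le\ |\cE(x,\xi)-\cE(y,\eta)|\ \le\ CTh^2B^3(r+\ell+V).
\end{align*}
The first line gives the first claim. Comparison with the constant trajectory in \eqref{f3} gives $J\le CTB$, and hence
\[
E[J;\,A\triangle\hat A]\ \le\ CT^2h^2\,E[B^4(r+\ell+V)].
\]
By Lemma~\ref{lem:V} and Cauchy--Schwarz, $E[B^4V]\le\frac12\ell\,E[B^4(2\zeta+\ell)^2]\le C\ell\,(R_2^2+d)^2$. This gives the second claim.
\end{proof}

\section{Proofs of main results}

Fix $x\ne y$, and let $Q=|q_T(x,\xi)-q_T(y,\eta)|$ be the distance between the two proposals. Set
\[
b=\tfrac14KT^2r\quad\text{if }r\ge2\cR,\qquad\qquad b=\tfrac15\gamma Tr=\tfrac15T\ell\quad\text{if }r<2\cR .
\]

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We construct a random variable $D$ such that
\begin{equation}\label{D}
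f(Q)-f(r)\le f'(r)\,D,\qquad E[D]\le-\tfrac65b,\qquad D\ge-5b,
\end{equation}
and we show that
\begin{equation}\label{bc}
b\,f'(r)\ \ge\ c\,f(r).
\end{equation}
Since $|X'-Y'|=Q$, these two statements imply \eqref{main}. The spare factor $\frac65$ and the lower bound on $D$ will be used for adjusted HMC.

\medskip\noindent\emph{(i) Proof of \eqref{D} for $r\ge2\cR$.} Here $\eta=\xi$. By Lemma~\ref{lem:far} and the concavity of $f$, we can take $D=-\frac3{10}KT^2r=-\frac65b$.

\medskip\noindent\emph{(ii) Proof of \eqref{D} for $r<2\cR$.} By Lemma~\ref{lem:V} and $T\ell\le r$, the vector $x-y+T(\xi-\eta)$ has length $r-T\ell+TV$. Hence \eqref{f1}, \eqref{f2}, \eqref{condgamma} and $\gamma T\le1$ give
\[
Q\ \le\ r-T\ell+TV+\tfrac17\gamma T\,(r+TV)\ \le\ r-\tfrac67T\ell+\tfrac87TV .
\]
On $\{V=0\}$ we bound $f$ by its tangent at $r$. On $\{V>0\}$ we use $Q\le r+\frac87TV$ and the tangent at $r+2T$. Since $r+2T\le R_1$, the latter gives
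\[
f(r+t)-f(r)\ \le\ f'(r)\,\big((1-3e^{-2})\,T+e^{-2}\,t\big)\qquad\text{for all }t\ge0.
\]
As $1-3e^{-2}<\frac35$ and $\frac87e^{-2}<\frac16$, the first and third parts of \eqref{D} hold with
\[
D\ =\ -\tfrac67T\ell\;I_{\{V=0\}}+\tfrac35T\,I_{\{V>0\}}+\tfrac16TV .
\]
Finally, $P[V>0]\le\frac25\ell\le\frac15$ and $E[V]=\ell$, so that
\[
E[D]\ \le\ \big(-\tfrac67\cdot\tfrac45+\tfrac35\cdot\tfrac25+\tfrac16\big)\,T\ell\ \le\ -\tfrac14T\ell\ \le\ -\tfrac65b .
\]

\medskip\noindent\emph{(iii) Proof of \eqref{bc}.} Let $\theta(r)=rf'(r)/f(r)$. For $r=sT\le R_1$ we have
\[
\theta(sT)\ =\ \frac{s}{e^s-1}\ \ge\ \max(1,s)\,e^{-s},
\]
and $\theta$ decreases on $(0,R_1]$. Beyond $R_1$ it increases, because $f'$ is constant and $f(r)/r$ decreases. For $r\ge2\cR$ it follows, using $e^{5/2}<\frac{25}2$, that
\[
\frac{b\,f'(r)}{f(r)}\ \ge\ \frac14KT^2\,\theta(R_1)\ \ge\ \frac1{20}KT^2\Big(1+\frac\cR T\Big)e^{-5\cR/(2T)}\ \ge\ c .
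\]
For $r<2\cR$ put $s=2\cR/T$, so that $\gamma T=\min(1,\frac1{2s})$. Then
\[
\frac{b\,f'(r)}{f(r)}\ \ge\ \frac15\min\Big(1,\frac1{2s}\Big)\max(1,s)\,e^{-s}\ \ge\ \frac1{10}e^{-2\cR/T}\ \ge\ c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adj}]
The proposals are those of unadjusted HMC, so \eqref{D} and \eqref{bc} still hold. On $A\cap\hat A$ we have $|X'-Y'|=Q$. On the complement, $|X'-Y'|\le r+J\,I_{A\triangle\hat A}$, and $D+5b\ge0$. As $f$ is increasing and concave, in all cases
\[
f(|X'-Y'|)-f(r)\ \le\ f'(r)\,\big(D+5b\,I_{(A\cap\hat A)^c}+J\,I_{A\triangle\hat A}\big).
\]
Taking expectations and applying Lemma~\ref{lem:AR},
\[
E[f(|X'-Y'|)]-f(r)\ \le\ f'(r)\,\Big(-\tfrac65b+C\delta\,\big(Tb+T^2\ell+T^2r\big)\Big).
\]
Now $T\le1/(2\sqrt L)$ and $T\ell\le5b$. Also $T^2r\le4b/K$: this is an equality for $r\ge2\cR$, and for $r<2\cR$ it follows from \eqref{condgamma} and $K\le L$. Thus the term containing $\delta$ is at most $C'\delta b$, where $C'$ depends only on $K,L,M,N$. With $C_\star=\sqrt{5C'}$, the condition on $h$ gives $C'\delta\le\frac15$. The right side is then at most $-b\,f'(r)$, and \eqref{bc} completes the proof.
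\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The pair $(X',Y')$ depends measurably on $(x,y)$. Integrating \eqref{main} against any coupling of $\nu$ and $\nu'$ therefore gives $\cW_\rho(\nu\pi,\nu'\pi)\le(1-c)\,\cW_\rho(\nu,\nu')$, and the first bound follows by iteration. The second follows from the first, because $e^{-R_1/T}r\le f(r)\le r$.
\end{proof}

\end{document}
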